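# The Gamma lattice of a toric orbifold, by averaging polytope volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iritani proved that mirror symmetry for a weak Fano toric orbifold identifies the integral structure of the Landau–Ginzburg mirror with the $\widehat\Gamma$-integral structure. We give a short proof in the same generality, and without his hypothesis (A3). The analytic step is one application of Fubini's theorem: the integral over the positive real locus is an average of polytope volumes, and the Gamma class is the Laplace transform of the weight. We also give a short proof of the other principal result of the same paper, on purity and polarization near the large radius limit.

## 1. Introduction

The main theorem of [I1] (Theorem 1.2 there, published as [I2, Theorem 4.11]) concerns a weak Fano toric orbifold $\mathcal X$. It assumes the mirror isomorphism over $\mathbb C$ and a unimodularity condition (A3) on $K(\mathcal X)$. It concludes that the mirror isomorphism matches the two integral lattices. The difficulty is to show that the positive real locus of the mirror corresponds to $\mathcal O_{\mathcal X}$.

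**Known approaches.**

- Iritani [I1, I2] perturbs the potential equivariantly and shows that the fixed-point components of a hypergeometric series form a basis of solutions of the equivariant GKZ system. He finds each connection coefficient in its own range of equivariant parameters, sums by localization, and takes the non-equivariant limit. Fang [Fa] also goes through the GKZ system.
- Aleshkin, Fang and Wang [AFW] avoid the GKZ system by Fourier inversion, as in the calculation for $\mathbb P^n$ in [KKP]. They assume that the coarse space is Fano and the generic stabilizer is trivial. They must expand a multidimensional Mellin–Barnes integral into the $I$-function, following Aleshkin and Liu.
- In related Calabi–Yau problems, Abouzaid, Ganatra, Iritani and Sheridan [AGIS] and Han [Ha] find the leading term of a period by cutting the cycle into tropical pieces and comparing these with polytope volumes. Han reaches twisted sectors by inserting monomials, and passes from leading terms to an equality by a hypergeometric duality theorem.

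**What is new.** The theorem is Iritani's; the contribution is the proof. Its key is the exact convolution formula (5), which I have not seen used for this purpose. The formula yields the Gamma class on every sector in a few lines. We need no equivariant parameters, GKZ system, localization, contour integral or decomposition of the cycle. Weak Fano stacks and generic stabilizers need no extra work.

We keep Iritani's use of monodromy to pass from $\mathcal O_{\mathcal X}$ to all line bundles. The comparison of leading terms follows the idea of [AGIS, Ha] and of a remark in [I4]. The shift operators in §3 are those of the better-behaved GKZ system [BH]. The classical ordering of the vertices of a polytope [Fu, §5.2] replaces both (A3) and the theorem that line bundles generate $K(\mathcal X)$.

Beyond the definitions and the hypothesis of the theorem, we use only two textbook facts on toric varieties and the orbifold index theorem. They are listed as (F1)–(F3) below. The proof occupies §§3–5. Section 6 is independent and reproves Theorem 1.1 of [I1].

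## 2. Statement

The conventions are those of [I1]. We write $\mathrm i=\sqrt{-1}$, and $\{l\}$ for the fractional part of $l$.

### Toric orbifolds

Let $\mathbb L$ be a lattice of rank $r$, let $D_1,\dots,D_m\in\mathbb L^\vee$, and let $\eta_0\in\mathbb L^\vee_{\mathbb R}$. We identify $d\in\mathbb L_{\mathbb Q}$ with the vector of numbers $d_i=\langle D_i,d\rangle$. Put
$$\mathcal A=\Big\{J\subset\{1,\dots,m\}:\ \eta_0\in\sum_{i\in J}\mathbb R_{>0}D_i\Big\},\qquad \widetilde C=\bigcap_{J\in\mathcal A}\ \sum_{i\in J}\mathbb R_{>0}D_i .$$
Assume that $\{1,\dots,m\}\in\mathcal A$, that $(D_i)_{i\in J}$ spans $\mathbb L_{\mathbb R}^\vee$ for each $J\in\mathcal A$, and that some $d\in\mathbb L$ has all $d_i>0$. Then $\widetilde C$ is an open cone. With $\mathbb T=\mathbb L\otimes\mathbb C^*$, the quotient
$$\mathcal X=\big[\{(z_i)\in\mathbb C^m:\{i:z_i\ne0\}\in\mathcal A\}/\mathbb T\big]$$
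is a projective toric orbifold of dimension $n=m-r$. Each $\xi\in\mathbb L^\vee$ gives a line bundle $L_\xi$, with first Chern class $\bar\xi$. Put $\rho=c_1(\mathcal X)=\sum\bar D_i$.

The components of the inertia stack $I\mathcal X$ are indexed by $\mathbb K/\mathbb L$, where
$$\mathbb K=\{d\in\mathbb L_{\mathbb Q}:\{i:d_i\in\mathbb Z\}\in\mathcal A\}.$$
For $v=[d]$ put $f_i=\{-d_i\}$. The component $\mathcal X_v$, of dimension $n_v$, is the substack on which $z_i=0$ whenever $f_i>0$. Its distinguished automorphism acts on $L_\xi$ by $e^{-2\pi\mathrm i\langle\xi,d\rangle}$. The involution $\mathrm{inv}$ sends $[d]$ to $[-d]$.

Let $H=\bigoplus_vH^*(\mathcal X_v;\mathbb C)$, with units $\mathbf 1_v$ and pairing $(\alpha,\beta)=\int_{I\mathcal X}\alpha\cup\mathrm{inv}^*\beta$. On $H^*(\mathcal X_v)$ let $\deg$ be the ordinary degree and put $\mu=\frac12\deg+\sum f_i-\frac n2$. The operator $\mu$ is skew-adjoint.

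Let $b_i\in N=\mathbb Z^m/\mathbb L$ be the images of the standard basis. Give $M_{\mathbb R}=\mathrm{Hom}(N,\mathbb R)$ the Lebesgue measure $dx$ for which $\mathrm{Hom}(N,\mathbb Z)$ has covolume $1/|N_{\rm tor}|$. For $a\in\mathbb R^m$ put
$$P(a)=\{x\in M_{\mathbb R}:\langle b_i,x\rangle\le a_i\text{ for all }i\}.$$

We use the following standard facts.

**(F1)** The ring $H^*(\mathcal X_v)$ is generated by the $\bar D_i$. Its dimension is the number of torus-fixed points of $\mathcal X_v$ [Fu, §5.2].

**(F2)** If $\sum a_iD_i\in\widetilde C$, then $P(a)$ is a moment polytope of $\mathcal X$. It is simple, and $\operatorname{vol}P(a)=\int_{\mathcal X}e^{a\cdot\bar D}$ [Fu, §5.3]. The normalization of $dx$ accounts for the generic stabilizer, which has order $|N_{\rm tor}|$.

**(F3)** Let $K(\mathcal X)$ be the $K$-group of topological orbifold bundles. The number $\chi(V)=\int_{I\mathcal X}\widetilde{\mathrm{ch}}(V)\,\mathrm{Td}_{\mathcal X}$ is an integer for $V\in K(\mathcal X)$. For holomorphic $V$ it is the holomorphic Euler characteristic [Ka1, Ka2]. (If there is a generic stabilizer, apply these theorems to the invariant part of $V$ on the underlying effective orbifold.)

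### The Gamma lattice

Put
$$\widehat\Gamma=\sum_v\prod_i\Gamma(1-f_i+\bar D_i)\mathbf 1_v,\qquad \mathrm{Ch}(V)=(2\pi\mathrm i)^{\deg/2}\,\mathrm{inv}^*\widetilde{\mathrm{ch}}(V),$$
$$\Psi(V)=(2\pi)^{-n/2}\,\widehat\Gamma\cup\mathrm{Ch}(V),\qquad [\alpha,\beta)=(e^{\pi\mathrm i\rho}\alpha,e^{\pi\mathrm i\mu}\beta).$$
On the sector $[d]$ we have $\mathrm{Ch}(L_\xi)=e^{2\pi\mathrm i(\bar\xi+\langle\xi,d\rangle)}$.

The standard fundamental solution $L(\tau,z)z^{-\mu}z^\rho$ identifies $H$ with the flat sections of the quantum connection, and $[\ ,\ )$ with their Poincaré pairing. The *$\widehat\Gamma$-integral structure* is $\Psi(K(\mathcal X))\subset H$.

### The mirror and the hypothesis

For $q\in\mathrm{Hom}(\mathbb L,\mathbb C^*)$, the mirror is
$$Y_q=\Big\{w\in(\mathbb C^*)^m:\prod w_i^{d_i}=q^d\text{ for all }d\in\mathbb L\Big\},\qquad W=\sum w_i .$$
For $u\in\mathbb C^m$ define $q=q(u)$ by $q^d=e^{-u\cdot d}$. For real $u$, the positive real locus $\Gamma_0\subset Y_q$ is parametrized by $w_i=e^{\langle b_i,x\rangle-u_i}$ with $x\in M_{\mathbb R}$. The invariant volume form $\omega_q$ on $Y_q$ is normalized to restrict to $dx$. Set
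$$Z(u)=\int_{\Gamma_0}e^{-W}\omega_q=\int_{M_{\mathbb R}}\exp\Big(-\sum_ie^{\langle b_i,x\rangle-u_i}\Big)dx .$$

For $q$ in a dense Zariski open set, the groups $H^n(Y_q,\{\operatorname{Re}(W/z)\ll0\};\mathbb Z)$ form a local system $R_{\mathbb Z}$, the integral structure of the mirror. The intersection pairing between its fibres at $z$ and $-z$ is unimodular, because opposite Lefschetz thimbles form dual bases. We work at $z=-1$, with $\log z=\pi\mathrm i$. There the functional $\Gamma\mapsto(2\pi)^{-n/2}\int_\Gamma e^{-W}\omega_q$ defines a single-valued section $\Omega$ of $R_{\mathbb Z}\otimes\mathcal O$.

For $l\in\mathbb Q$ put $\gamma_l(\zeta)=\Gamma(\zeta+l)/\Gamma(\zeta+\{l\})$. This is a rational function regular at $0$, and
$$\gamma_{l+1}=(\zeta+l)\gamma_l,\qquad \gamma_l=1\ \text{ for }0\le l<1,\qquad \gamma_l(0)=0\ \text{ for }l\in\mathbb Z_{>0}.\tag{1}$$
Let $\mathbb K_{\rm eff}=\{d:\{i:d_i\in\mathbb Z_{\ge0}\}\in\mathcal A\}$. The $I$-function at $z=-1$ is
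$$I(u)=\sum_{d\in\mathbb K_{\rm eff}}e^{u\cdot(\bar D-d)}\prod_i\gamma_{-d_i}(\bar D_i)\,\mathbf 1_{[d]} .\tag{2}$$

Fix a basis $p_1,\dots,p_r$ of $\mathbb L^\vee$ in the closure of $\widetilde C$, and let $q_1,\dots,q_r$ be the corresponding coordinates. Then $e^{-u\cdot\bar D}I(u)$ is a power series in fixed roots of the $q_j$. The weak Fano assumption is that $\sum D_i$ lies in the closure of $\widetilde C$. It gives $\sum d_i\ge0$ on $\mathbb K_{\rm eff}$, so by Stirling's formula the series converges on a small punctured polydisc $\Delta=\{0<|q_j|<\varepsilon_0\}$. Let $\Delta^\circ$ be the intersection of $\Delta$ with the Zariski open set above.

The *mirror hypothesis* [I1, §4.3] says that $R_{\mathbb Z}\otimes\mathcal O$, with its connection and pairing, is isomorphic to a pull-back of the quantum connection. It further says that the class of $e^{W/z}\omega_q$ has coordinates $z^{-\rho}z^\mu I(q,z)$ in the standard flat frame. (This is now a theorem, by [CCIT] and [I2, Proposition 4.8].) At $z=-1$ it gives a flat trivialization $\mathrm{Mir}:R_{\mathbb Z}\otimes\mathbb C\to H$ over the universal cover of $\Delta^\circ$, with two properties.

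**(M1)** $\mathrm{Mir}(\Omega)=\Theta I(u)$, where $\Theta=e^{-\pi\mathrm i\rho}e^{\pi\mathrm i\mu}$.

**(M2)** The intersection pairing corresponds to $[\ ,\ )$. In particular, $[\ ,\ )$ is integral and unimodular on the lattice $\Lambda=\mathrm{Mir}(R_{\mathbb Z})$.

**Theorem 1.** *Let $\mathcal X$ be a toric orbifold with $\sum D_i$ in the closure of $\widetilde C$. Under the mirror hypothesis, $\Lambda=\Psi(K(\mathcal X))$. Moreover, $\Gamma_0$ corresponds to the linear form $[\,\cdot\,,\Psi(\mathcal O_{\mathcal X}))$.*

## 3. The leading terms of $Z$ and $I$

The $b_i$ span $N_{\mathbb R}$ and satisfy a linear relation with positive coefficients. Hence $\max_i\langle b_i,x\rangle\ge c|x|$ for some $c>0$. It follows that $Z$ is real analytic, that it can be differentiated under the integral sign, and that $\operatorname{vol}P(a)=O(1+|a|^n)$ on all of $\mathbb R^m$.

Fix a sector $v$. Choose a representative $\delta\in\mathbb K$ of $v$ with all $\delta_i\ge0$, and put $k_i=\delta_i+f_i\in\mathbb Z_{\ge0}$. Define
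$$\mathcal D_v=e^{-u\cdot f}\prod_i\Big(e^{u_i}\frac{\partial}{\partial u_i}\Big)^{k_i}.$$
Also fix $a\in\mathbb R^m$ such that $\eta=\sum a_iD_i$ lies in the open cone $\sum\mathbb R_{>0}p_j\subset\widetilde C$. Then $q(ta)\to0$ as $t\to+\infty$.

**Lemma 2.** $(\mathcal D_vZ)(ta)=(e^{t\bar\eta}\mathbf 1_v,\widehat\Gamma)+o(1)$ *as $t\to+\infty$.*

*Proof.* The operator $e^{u_i}\partial/\partial u_i$ multiplies $e^{-W}$ by $e^{\langle b_i,x\rangle}$, which does not depend on $u$. Also $\sum k_ib_i=\sum f_ib_i$ in $N_{\mathbb R}$. Therefore
$$\mathcal D_vZ(u)=\int_{M_{\mathbb R}}\prod_ig_i(\langle b_i,x\rangle-u_i)\,dx,\qquad g_i(y)=e^{f_iy-e^y}.\tag{3}$$
The function $\nu_i=-g_i'=(e^y-f_i)g_i$ decays exponentially at both ends, including when $f_i=0$. We have
$$g_i(y)=\int_{s\ge y}\nu_i(s)\,ds,\qquad \int_{\mathbb R}e^{\zeta s}\nu_i(s)\,ds=\zeta\,\Gamma(f_i+\zeta).\tag{4}$$
The second formula is Euler's integral, and its right side means $\Gamma(1+\zeta)$ when $f_i=0$. It holds for small $\zeta$, hence also for nilpotent $\zeta$.

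Insert the first formula of (4) into (3) and integrate over $x$ first. The polynomial bound on volumes justifies Fubini's theorem, and we get
$$\boxed{\ \mathcal D_vZ(u)=\int_{\mathbb R^m}\operatorname{vol}P(u+s)\,\prod_i\nu_i(s_i)\,ds.\ }\tag{5}$$

Take $u=ta$. Since $\widetilde C$ is an open cone, (F2) gives $\varepsilon>0$ such that
$$\operatorname{vol}P(ta+s)=\int_{\mathcal X}e^{t\bar\eta+s\cdot\bar D}\qquad\text{for }|s|\le\varepsilon t .$$
For $|s|>\varepsilon t\ge1$ both sides are $O(|s|^n)$, uniformly in $t$. So substituting the right side into (5) for all $s$ changes the integral by $o(1)$. By (4),
$$(\mathcal D_vZ)(ta)=\int_{\mathcal X}e^{t\bar\eta}\prod_{f_i>0}\bar D_i\,\Gamma(f_i+\bar D_i)\prod_{f_i=0}\Gamma(1+\bar D_i)+o(1).$$
The class $\prod_{f_i>0}\bar D_i$ is Poincaré dual to $\mathcal X_v$, and the Gamma factors restrict to $\mathrm{inv}^*\widehat\Gamma$ on $\mathcal X_v$. ∎

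For $v=0$, formula (5) says that $Z(u)$ is the expected volume of the polytope obtained from $P(u)$ by shifting each defining inequality by the logarithm of an independent exponential random variable.

**Lemma 3.** $(\mathcal D_vI)(ta)=e^{t\bar\eta}\mathbf 1_v+o(1)$ *as $t\to+\infty$.*

*Proof.* Differentiating (2) term by term and using (1) gives
$$(\mathcal D_vI)(ta)=e^{t\bar\eta}\sum_{d\in\mathbb K_{\rm eff}}e^{-t\langle\eta,d-\delta\rangle}\prod_i\gamma_{k_i-d_i}(\bar D_i)\,\mathbf 1_{[d]} .$$
The summand with $d=\delta$ is $\mathbf 1_v$.

For any other $d$, put $J=\{i:d_i-k_i\in\mathbb Z_{\ge0}\}$. If $i\notin J$, then either $z_i$ vanishes on $\mathcal X_{[d]}$, or $k_i-d_i\in\mathbb Z_{>0}$ and the summand contains the factor $\bar D_i$. So the summand is zero unless the divisors $\{z_i=0\}$, $i\notin J$, meet in $\mathcal X$, that is, unless $J\in\mathcal A$.

If $J\in\mathcal A$, write $\eta=\sum_{i\in J}c_iD_i$ with all $c_i>0$. For $i\in J$ we have $d_i\ge k_i\ge\delta_i$. Since $(D_i)_{i\in J}$ spans and $d\neq\delta$, it follows that $\langle\eta,d-\delta\rangle>0$.

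The series converges absolutely for large $t$, and only finitely many of its exponents lie below any given bound. Hence the sum is $\mathbf 1_v+O(e^{-\varepsilon t})$ for some $\varepsilon>0$. The factor $e^{t\bar\eta}$ is a polynomial in $t$, so the lemma follows. ∎

Let $U=\{u\in\mathbb R^m:q(u)\in\Delta\}$, a convex open set.

**Corollary 4.** *Let $\lambda\in H$ and $c\in\mathbb C$. If $(I(u),\lambda)=cZ(u)$ on a nonempty open subset of $U$, then $\lambda=c\,\widehat\Gamma$. In particular, taking $c=0$, the values of $I$ on any such subset span $H$.*

*Proof.* By analyticity the identity holds on all of $U$. Apply $\mathcal D_v$. By Lemmas 2 and 3, the polynomial $t\mapsto(e^{t\bar\eta}\mathbf 1_v,\lambda-c\widehat\Gamma)$ tends to $0$, so it vanishes. Thus $(e^{a\cdot\bar D}\mathbf 1_v,\lambda-c\widehat\Gamma)=0$ for all $a$ in an open set. Differentiating in $a$ and using (F1), we see that $\lambda-c\widehat\Gamma$ is orthogonal to $H^*(\mathcal X_v)$ for every $v$. ∎

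## 4. Line bundles determine the lattice

We first check Iritani's identity
$$[\Psi(V),\Psi(V'))=\chi(V\otimes V'^\vee)\qquad\text{for }V,V'\in K(\mathcal X).\tag{6}$$
On $\mathcal X_v$ we have $e^{\pi\mathrm i\mu}=\mathrm i^{-n}e^{\pi\mathrm i\sum f_i}(-1)^{\deg/2}$. So the left side of (6) is
$$\sum_v(2\pi\mathrm i)^{-n}\int_{\mathcal X_v}G_v\cup(2\pi\mathrm i)^{\deg/2}\,\widetilde{\mathrm{ch}}(V\otimes V'^\vee),$$
where, with $y_i=f_i+\bar D_i$, the reflection formula gives
$$\begin{aligned}G_v&=\prod_{f_i>0}e^{\pi\mathrm iy_i}\Gamma(y_i)\Gamma(1-y_i)\prod_{f_i=0}e^{\pi\mathrm iy_i}\Gamma(1+y_i)\Gamma(1-y_i)\\&=\prod_{f_i>0}\frac{2\pi\mathrm i}{1-e^{-2\pi\mathrm iy_i}}\prod_{f_i=0}\frac{2\pi\mathrm i\,y_i}{1-e^{-2\pi\mathrm iy_i}}=(2\pi\mathrm i)^{n-n_v}(2\pi\mathrm i)^{\deg/2}\,\mathrm{Td}_{\mathcal X}|_{\mathcal X_v}.\end{aligned}$$
The powers of $2\pi\mathrm i$ cancel in the top degree $2n_v$, which proves (6).

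**Lemma 5.** *There is at most one subgroup $\Lambda'\subset H$ that contains every $\Psi(L_\xi)$ and satisfies $[\Lambda',\Lambda')\subset\mathbb Z$.*

*Proof.* Take a moment polytope and a linear height function that separates its vertices. Identify a vertex $\sigma$ with the set of indices of the $n$ facets through it. It corresponds to a fixed point $BG_\sigma\subset\mathcal X$, where $G_\sigma\subset\mathbb T$ is finite. By (F1), $\dim H=\sum_\sigma|G_\sigma|$.

For each $i\in\sigma$, exactly one edge at $\sigma$ leaves the $i$-th facet. Write $\sigma=\sigma^+\sqcup\sigma^-$ according to whether that edge goes up or down. Then $\sigma$ is the lowest point of the face cut out by $\sigma^-$, and the highest point of the face cut out by $\sigma^+$.

Put $e_J=\prod_{i\in J}(1-L_{-D_i})$. By the Koszul complex, $e_\sigma=[\mathcal O_{BG_\sigma}]$, and $e_J=0$ if the facets indexed by $J$ have empty intersection. Hence $e_{\sigma^-}e_{\tau^+}=0$ whenever the vertex $\sigma$ is higher than the vertex $\tau$.

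Extend each character $\theta$ of $G_\sigma$ to $\mathbb T$, and set
$$E_{\sigma,\theta}=e_{\sigma^-}L_\theta,\qquad F_{\sigma,\theta}=e_{\sigma^+}^\vee L_\theta .$$
By (6),
$$[\Psi(E_{\sigma,\theta}),\Psi(F_{\tau,\theta'}))=\chi(e_{\sigma^-}e_{\tau^+}L_{\theta-\theta'})=\begin{cases}0&\text{if $\sigma$ is higher than $\tau$,}\\ \delta_{\theta\theta'}&\text{if }\sigma=\tau.\end{cases}$$
These numbers form a unitriangular integer matrix of size $\dim H$. So the $\Psi(E_{\sigma,\theta})$ are a basis of $H$, and any vector that pairs integrally with all the $\Psi(F_{\tau,\theta'})$ has integer coordinates in this basis. Both families lie in $\Lambda'$. Hence $\Lambda'=\bigoplus\mathbb Z\,\Psi(E_{\sigma,\theta})$. ∎

## 5. Proof of Theorem 1

Positive real points are Zariski dense, so we can choose $u_0\in U$ with $q(u_0)\in\Delta^\circ$.

**The structure sheaf.** For real $u$ near $u_0$, the cycles $\Gamma_0$ define a flat integral linear form on $R_{\mathbb Z}$. By (M2), this form is $[\,\cdot\,,\lambda)$ for some $\lambda\in\Lambda$. By (M1) and the skew-adjointness of $\mu$,
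$$(2\pi)^{-n/2}Z(u)=[\Theta I(u),\lambda)=(e^{\pi\mathrm i\mu}I(u),e^{\pi\mathrm i\mu}\lambda)=(I(u),\lambda).$$
Corollary 4 gives $\lambda=(2\pi)^{-n/2}\widehat\Gamma=\Psi(\mathcal O_{\mathcal X})$. In particular $\Psi(\mathcal O_{\mathcal X})\in\Lambda$.

**Line bundles.** Given $\xi\in\mathbb L^\vee$, choose $c\in\mathbb R^m$ with $\xi=\sum c_iD_i$. Then $q(u-2\pi\mathrm ic)=q(u)$. The preimage of $\Delta^\circ$ in $\mathbb C^m$ is a convex domain minus a proper analytic subset, so it contains a path from $u_0$ to $u_0-2\pi\mathrm ic$.

Continuation along this path replaces $\mathrm{Mir}$ by $T\circ\mathrm{Mir}$, where $T\in GL(H)$ and $T\Lambda=\Lambda$. Since $\Omega$ is single-valued, (M1) and (2) give
$$T\,\Theta I(u)=\Theta I(u-2\pi\mathrm ic)=\mathrm{Ch}(L_\xi)\cup\Theta I(u).$$
The second equality uses that $e^{\pi\mathrm i\mu}$ anticommutes with $\bar\xi$. By Corollary 4 the values of $I$ span $H$, so $T$ is multiplication by $\mathrm{Ch}(L_\xi)$. Hence $\Psi(L_\xi)=T\Psi(\mathcal O_{\mathcal X})\in\Lambda$.

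**Conclusion.** Both $\Lambda$ and $\Psi(K(\mathcal X))$ contain every $\Psi(L_\xi)$. The pairing is integral on the first by (M2), and on the second by (6) and (F3). By Lemma 5 they are equal. ∎

## 6. Purity and polarization

The other principal result of [I1] is its Theorem 1.1, stated precisely in §3.4 there; see also [I3]. Iritani first analyses the nilpotent orbit one eigenspace at a time, and then perturbs it with a quantitative Birkhoff estimate. The Fano case along $c_1$ also follows from [HS].

We use the same rescaling as Iritani, an idea that goes back to Schmid [Sc], but apply it once to the whole problem. What remains is the factorization of one $2\times2$ matrix.

### Setting

Now let $\mathcal X$ be any smooth Deligne–Mumford stack with projective coarse space and convergent quantum product. Let $H$ be the even cohomology of $I\mathcal X$. On $\mathcal X_v$ put $\mu=\frac12\deg+\mathrm{age}(v)-\frac n2$.

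Let $\mathcal H$ be the space of holomorphic maps $\mathbb C^*\to H$, with pairing $(\alpha,\beta)_{\mathcal H}=(\alpha(-z),\beta(z))$. Let $\mathcal H_+$ and $\mathcal H_-$ consist of the maps that extend over $0$ and over $\infty$ respectively.

Fix a Kähler class $\omega$. For $x\in\mathbb C$ put $t=\operatorname{Re}x$, and let $\mathcal J_x=L(-x\omega,z)^{-1}$ be the inverse fundamental solution. It preserves the pairing. Its defining series has the form
$$\mathcal J_x=e^{-x\omega/z}Q_x(z),\qquad Q_x=1+O(e^{-\varepsilon t})\quad(t\to\infty),$$
locally uniformly in $z\in\mathbb C^*$. The Hodge structure is $\mathbb F_x=\mathcal J_x\mathcal H_+$.

A *real structure* is an antilinear involution $\kappa$ of $H$ that commutes with the Galois action of $H^2(\mathcal X;\mathbb Z)$ and for which $[\ ,\ )$ is real. A sufficiently divisible class $\xi$ acts by $e^{-2\pi\mathrm i\xi}$. Taking logarithms shows that $\kappa$ anticommutes with $H^2(\mathcal X;\mathbb R)$. The induced involution of $\mathcal H$ is therefore given on $|z|=1$ by
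$$\kappa_{\mathcal H}=z^{-\mu}z^\rho\,\kappa\,z^{-\rho}z^\mu=z^{-\mu}\kappa z^\mu .$$

One calls $\mathbb F_x$ *pure* if $\mathbb F_x\cap\kappa_{\mathcal H}\mathbb F_x\to\mathbb F_x/z\mathbb F_x=H$ is an isomorphism. In that case $(\kappa_{\mathcal H}\,\cdot\,,\cdot)_{\mathcal H}$, which is constant in $z$ on this intersection, defines a Hermitian form $h_x$ on $H$. One calls $\mathbb F_x$ *polarized* if $h_x$ is positive definite.

**Theorem 6.** *Suppose that $\kappa H^*(\mathcal X_v)=H^*(\mathcal X_{\mathrm{inv}(v)})$ for all $v$.*

(i) *$\mathbb F_x$ is pure for $t\gg0$.*

(ii) *Suppose also that $\kappa\alpha\in(-1)^k\mathbb R_{>0}\,\mathrm{inv}^*\bar\alpha+H^{>2k}(\mathcal X_{\mathrm{inv}(v)})$ for all $\alpha\in H^{2k}(\mathcal X_v)$. Then for $t\gg0$ the form $(-1)^{(p-q)/2}h_x$ is positive definite on each $H^{p,q}(\mathcal X_v)\subset H$. If all classes have type $(p,p)$, then $\mathbb F_x$ is polarized for $t\gg0$.*

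*Proof.* **Rescaling.** By hard Lefschetz, $SL_2(\mathbb C)$ acts on $H$, with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\mathfrak{sl}_2$ acting as $\omega$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acting as $Y=\deg-n_v$. Put $S=(2t)^{Y/2}$. It preserves the pairing, commutes with $\mu$, and satisfies $S^{-1}\omega S=\omega/(2t)$.

Since $\kappa$ anticommutes with $\omega$, it preserves the weight filtration of $\omega$, whose terms are the subspaces $\{Y\ge j\}$. Hence, as $t\to\infty$, $S^{-1}\kappa S$ tends to the degree-preserving part $\kappa_0$ of $\kappa$, which is again an involution. Also $S^{-1}Q_xS\to1$, because $S^{\pm1}$ grows only polynomially.

On $|z|=1$, the involution $K_x=(\mathcal J_xS)^{-1}\kappa_{\mathcal H}(\mathcal J_xS)$ equals
$$K_x=(S^{-1}Q_xS)^{-1}\;e^{\omega/z}\;z^{-\mu}(S^{-1}\kappa S)z^\mu\;(S^{-1}Q_xS).$$
Write $K_x=A_x(z)\kappa_0$, with $A_x:\mathbb C^*\to GL(H)$ holomorphic. Since $\mathrm{age}(v)+\mathrm{age}(\mathrm{inv}(v))=n-n_v$, we have $z^{-\mu}\kappa_0z^\mu=z^{-Y}\kappa_0$ on the circle. So, as smooth loops,
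$$A_x\ \longrightarrow\ e^{\omega/z}z^{-Y}=\begin{pmatrix}z^{-1}&1\\0&z\end{pmatrix}=\begin{pmatrix}1&0\\z&1\end{pmatrix}\begin{pmatrix}z^{-1}&1\\-1&0\end{pmatrix},\tag{7}$$
where the matrices act through $SL_2(\mathbb C)$.

**Purity.** The right side of (7) is a Birkhoff factorization. Loops that admit one form an open set, on which the normalized factors vary continuously [PS, §8.1]. So for $t\gg0$ we have $A_x=B_xC_x$, with $B_x$ and $C_x$ holomorphic and invertible inside and outside the circle respectively, and with
$$B_x(0)=1,\qquad C_x(\infty)\to w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The equation $A_x=B_xC_x$ extends both factors to $\mathbb C^*$. Pointwise application of $\kappa_0$ on the circle exchanges $\mathcal H_+$ and $\mathcal H_-$. Hence
$$\mathcal H_+\cap K_x\mathcal H_+=\mathcal H_+\cap B_x\mathcal H_-=B_x(\mathcal H_+\cap\mathcal H_-)=B_xH .$$
Thus $\mathbb F_x\cap\kappa_{\mathcal H}\mathbb F_x=\mathcal J_xSB_xH$, and $\mathcal J_xSB_x\alpha$ maps to $S\alpha\in H$. This proves (i).

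**Signs.** For $\alpha\in H$, the element $B_x^{-1}K_xB_x\alpha=C_x(z)\,\kappa_0\big(B_x(1/\bar z)\alpha\big)$ is constant in $z$. Its value at $z=\infty$ is $C_x(\infty)\kappa_0\alpha$. Evaluating the pairing at $z=0$, we get
$$h_x(S\alpha,S\beta)=(C_x(\infty)\kappa_0\alpha,\beta)\ \longrightarrow\ h_\infty(\alpha,\beta):=(w\kappa_0\alpha,\beta).$$

Let $0\ne\alpha\in H^{p,q}(\mathcal X_v)$ with $p+q=2k$. By the hypothesis of (ii), $h_\infty(\alpha,\alpha)$ is a positive multiple of $(-1)^k\int_{\mathcal X_v}\alpha\cup w\bar\alpha$. Write $\alpha=\sum_j\omega^j\phi_j$ with $\phi_j$ primitive of degree $n_v-l_j=2k-2j$. The $SL_2$-action gives
$$w(\omega^j\phi_j)=(-1)^j\frac{j!}{(l_j-j)!}\,\omega^{l_j-j}\phi_j .$$
Cross terms vanish by primitivity, so
$$(-1)^k\int_{\mathcal X_v}\alpha\cup w\bar\alpha=\sum_j\frac{j!}{(l_j-j)!}\,(-1)^{k-j}\int_{\mathcal X_v}\omega^{l_j}\phi_j\bar\phi_j .$$
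By the Hodge–Riemann relations, this has sign $(-1)^{(p-q)/2}$.

Definiteness is an open condition and $S$ preserves $H^{p,q}(\mathcal X_v)$, so the first claim of (ii) follows. The spaces $H^{2k}(\mathcal X_v)$ are mutually orthogonal for $h_\infty$. So if all classes have type $(p,p)$, then $h_\infty$ is positive definite on $H$, and so is $h_x$ for $t\gg0$. ∎
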